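\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{corollary}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{proposition}[theorem]{{\sc Proposition}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{{\sc Definition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Gaussian and stable limits for subgraph counts]{Gaussian and stable limits for subgraph counts\\ in random geometric graphs of any dimension}
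\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of copies of a fixed connected graph in the random geometric graph on $n$ uniform points of the sphere $\mathbb S^{d-1}$, with polynomially small edge density. For $d\ll\log n$ and for $d\gg\log n$, the count is asymptotically normal at all exponents for which the graph appears. For $d\asymp\log n$ this is false, even when the count obeys a law of large numbers. We show that, for every connected graph and almost every parameter in the phase where the law of large numbers holds, the limit law exists and is Gaussian or totally skewed $\alpha$-stable. The alternative, the index and the size of the fluctuations are given by a log-determinant optimization problem. Every index in $(0,2)$ occurs for some graph and some parameter. In fixed dimension, we prove a central limit theorem for arbitrary sampling distributions, and remove a restriction of D\"obler and Peccati in the dense regime.
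\end{abstract}

\maketitle

\section{Motivation and Overview}

\subsection{Introduction}
The number $N$ of copies of a connected graph $H$ in a random geometric graph is a $U$-statistic whose kernel varies with the sample size. It is the test case for the contraction bounds of D\"obler and Peccati \cite{DP19}. They obtain a central limit theorem (CLT) in all the classical regimes but one. For uniform points in the dense regime the first Hoeffding projection is almost zero, and they need an extra condition on the radius.

The extreme form of this degeneracy occurs for uniform points on the sphere $\mathbb S^{d-1}$, where the first projection vanishes identically. As $d$ grows with $n$, this model passes from the geometric graphs of \cite{Pen03} to the Erd\H os--R\'enyi graph. For the latter, with edge density bounded away from one, Ruci\'nski \cite{Ruc88} proved that $N$ is asymptotically normal as soon as it is concentrated around its mean. One might expect the same in every dimension, since the kernel is bounded, all points play the same role, and the degrees are binomial.

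The aim of this paper is to show that this expectation is wrong, and to find the correct statement. We suppose that the edge density is $p=n^{-\beta+o(1)}$ with $\beta>0$.

\begin{enumerate}[(a)]
\item For $d\asymp\log n$, we determine when $H$ appears, the order of $N$, and when $N/\E N\to1$ (Theorem \ref{t:first}). In the phase where $N/\E N\to1$, {\it for every connected $H$ and almost every value of the parameters, $N$ has a Gaussian or a totally skewed stable limit} (Theorems \ref{t:limit} and \ref{t:generic}). The limit is found by maximizing an explicit function of a correlation matrix. These results cover both ordinary and induced copies.
\item The stable phases are not empty (Proposition \ref{p:bip}). For example, let $d\sim\log n$ and join points at angle at most $\pi/4$. For every $m\ge107$, the number of copies of $K_{2,m}$ has a stable limit of index $\alpha\approx213.4/m$.
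\item For $d\ll\log n$ and $d\gg\log n$ there is no stable phase (Theorem \ref{t:extreme}).
\item In fixed dimension, for arbitrary sampling distributions under which the connection balls have vanishing mass, $N$ is asymptotically normal if and only if $\E N\to\infty$ (Theorem \ref{t:free}). The extra condition of \cite{DP19} for induced copies can be dropped (Corollary \ref{c:dense}).
\end{enumerate}

The heavy tails have a geometric source. When $d\asymp\log n$, moving two points closer by an amount of order $1/d$ multiplies their number of common neighbours by a constant factor. It also divides the number of such pairs by a constant factor. Extension counts therefore have power-law tails, and a few exceptional tuples can dominate the fluctuations of $N$ while contributing a negligible part of its mean.

\subsection{Comments on previous literature}
For fixed $d$ we refer to \cite{JJ86,BG92,Pen03,DP19}. For Poisson input, normal approximation bounds for local $U$-statistics in terms of the largest mass of a ball are given in \cite{RS13,TY26}. The quantities in our Proposition \ref{p:clt} are the extension numbers of Kim and Vu \cite{KV00}.

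The high-dimensional spherical model was studied in \cite{DGLU11,BDER16}, and the regime $d\asymp\log n$ is used in \cite{LMSY23} to construct high-dimensional expanders. Expectations of signed subgraph counts are bounded in \cite{BB24}. First-order asymptotics for counts at constant density and $d\gg\log n$ are in \cite{BBCN16}. The closest limit theorems known to us are \cite{GT20}, for edge counts, and \cite{BHRW23}, for additive functionals on the sup-norm torus with vanishing mean degree. The limits there are Gaussian or of Poisson type. Stable limits for subgraph counts are known in the hyperbolic model \cite{HOT26}, where the degrees themselves are heavy-tailed.

A transition from Gaussian to stable limits is familiar for sums of independent random exponentials \cite{BKL02,BBM05}, and this is the model for our result. The principle that a type of configuration is seen only if all its sub-configurations have nonnegative entropy appears in \cite{BK06} and, for random codes, in \cite{GMRSW22}.

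\subsection{Plan}
Section 2 collects two approximation results for $U$-statistics and some facts on Gram matrices. Section 3 contains the main results, for $d\asymp\log n$. The other dimensions are treated in Section 4, and complete bipartite graphs in Section 5. The longer proofs are in Section 6.

\section{Preliminary Notions and Auxiliary Results}

\subsection{Kernels and Hoeffding decompositions}\label{ss:kernels}
Let $X_1,\dots,X_n$ be i.i.d.\ with law $\mu$. Let $V=\{1,\dots,v\}$, where $v\ge2$ is fixed and $n\ge2v$. We write $[n]^A_{\ne}$ for the set of injective maps from $A\subseteq V$ to $[n]=\{1,\dots,n\}$. Given a bounded kernel $h\ge0$ of $v$ variables, not necessarily symmetric, put
\[
N=\sum_{i\in[n]^V_{\ne}}h(X_i),\qquad g_A(x_A)=\int h(x_A,x_{V\setminus A})\,d\mu^{\otimes(V\setminus A)}.
\]
Let $\E_j$ denote integration of the $j$-th variable, and let $\pi f=\prod_j(I-\E_j)f$, the product being over all variables of $f$. With $(n)_k$ the falling factorial, the Hoeffding decomposition reads
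\begin{equation}\label{e:hoeff}
N-\E N=\sum_{\emptyset\ne A\subseteq V}N_A,\qquad N_A=(n-|A|)_{v-|A|}\sum_{i\in[n]^A_{\ne}}(\pi g_A)(X_i).
\end{equation}
We set
\[
M_A=n^{v-|A|}\|g_A\|_\infty,\quad \Sigma_A=n^{v-|A|/2}\|g_A\|_2,\quad M=\max_{A\ne\emptyset}M_A,\quad \Sigma=\max_{|A|\ge2}\Sigma_A .
\]
By orthogonality, $\|N_A\|_2\le\sqrt{v!}\,\Sigma_A$.

\subsection{Two approximation results}
Throughout, $Z$ is a standard normal variable. Both statements below are proved in Section 6. The first is a consequence of the contraction bounds of \cite{DP19}.

\begin{proposition}\label{p:clt}
Let $\sigma^2=\Var N$. There is a constant $C=C(v)$ such that $\Sigma\le C(\sigma+M)$. If $\sigma>0$, then for every $\chi\in C^3(\R)$ with bounded derivatives,
\[
\Bigl|\E\chi\Bigl(\frac{N-\E N}{\sigma}\Bigr)-\E\chi(Z)\Bigr|\le C\bigl(\|\chi''\|_\infty+\|\chi'''\|_\infty\bigr)\Bigl(\frac M\sigma+\frac1{\sqrt n}\Bigr).
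\]
In particular, $N$ is asymptotically normal if $M=o(\sigma)$ or $M=o(\Sigma)$.
\end{proposition}

The second is a version of the Chen--Stein bound \cite{AGG89}.

\begin{lemma}\label{l:cp}
For $I$ in a family of nonempty subsets of $[n]$, let the real variable $\xi_I$ and the event $E_I$ be determined by $(X_i)_{i\in I}$, with $\xi_I=0$ outside $E_I$. Put
\[
e_1=\sum_{I\cap J\ne\emptyset}\Prob(E_I)\Prob(E_J),\qquad e_2=\sum_{I\cap J\ne\emptyset,\ I\ne J}\Prob(E_I\cap E_J).
\]
Then $\bigl|\E e^{\mathrm iu\sum_I\xi_I}-\exp\sum_I\E(e^{\mathrm iu\xi_I}-1)\bigr|\le4(e_1+e_2)$ for all $u\in\R$.
\end{lemma}

\subsection{Gram matrices}
Let $\cE_A$ be the set of positive definite matrices indexed by $A$ with unit diagonal. It is a bounded, open and convex set of off-diagonal entries. For $\Gamma\in\cE_V$, let $\Gamma_A$ be the principal submatrix and $\ell_A(\Gamma)=\log\det\Gamma_A$, with $\ell_\emptyset=0$. We use the following classical facts:
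\begin{equation}\label{e:submod}
\ell_V\le\ell_A\le0,\qquad \ell_{A\cup B}+\ell_{A\cap B}\le\ell_A+\ell_B .
\end{equation}
Moreover, $\ell_A$ and $\ell_V-\ell_A$ are concave, the latter because the Schur complement is matrix concave. The function $\ell_V$ has a negative definite Hessian and tends to $-\infty$ at the boundary of $\cE_V$. Consequently, {\it for every $\theta<1$, the function $\ell_V-\theta\ell_A$ also has these last two properties.}

Let $\mu$ be uniform on $\mathbb S^{d-1}$, with $d>v$. The Gram matrix of $s=|A|$ independent points has the density
\begin{equation}\label{e:density}
\varphi_A(\Gamma_A)=Z_{s,d}\,(\det\Gamma_A)^{(d-s-1)/2}\ \text{ on }\cE_A,\qquad Z_{s,d}\asymp d^{s(s-1)/4};
\end{equation}
see \cite[Theorem 5.1.3]{Mui82}. By rotation invariance, given the points indexed by $A$, the remaining entries of the Gram matrix of $v$ points have the density $\varphi_V(\Gamma)/\varphi_A(\Gamma_A)$.

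\section{Main Results in Logarithmic Dimension}

\subsection{Setup}
Let $H$ be a connected graph on $V$. Let the $X_i$ be uniform on $\mathbb S^{d-1}$, and join $i$ and $j$ if $\langle X_i,X_j\rangle\ge\tau_n$. In this section,
\[
\frac{d}{2\log n}\to\kappa\in(0,\infty),\qquad \tau_n\to\tau\in(0,1),
\]
so that the edge density is $n^{-\beta+o(1)}$ with $\beta=-\kappa\log(1-\tau^2)$.

We count labelled copies of $H$, either ordinary or induced. In the first case, put
\[
\cC=\{\Gamma\in\cE_V:\ \Gamma_{ij}\ge\tau\text{ for all edges }ij\text{ of }H\}.
\]
In the second case, we also require $\Gamma_{ij}\le\tau$ for the non-edges. The set $\cC$ is convex. It has nonempty interior, since the matrix with all off-diagonal entries equal to $\tau$ is positive definite. Let $\cC_n$ be defined in the same way with $\tau_n$, and let $h$ be the indicator that the Gram matrix lies in $\cC_n$. Define
\[
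c_A=|A|+\kappa\ell_A,\qquad \Phi=\min_{|A|\ge2}c_A,\qquad F=c_V-\tfrac12\Phi=\max_{|A|\ge2}\bigl(c_V-\tfrac12c_A\bigr).
\]
The expected number of $A$-tuples with Gram matrix near $\Gamma_A$ is about $n^{c_A(\Gamma)}$. Copies of shape $\Gamma$ can thus be seen only if $\Gamma$ lies in the compact convex set
\[
\cK=\{\Gamma\in\cC:\Phi(\Gamma)\ge0\},
\]
and their number then fluctuates by about $n^{F(\Gamma)}$. We call $(\kappa,\tau)$ {\bf supercritical} if $\Phi>0$ somewhere on $\cC$. In that case we put
\[
\gamma=\max_{\cK}c_V,\qquad \omega=\max_{\cK}F>0,\qquad \cM=\{\Gamma\in\cK:F(\Gamma)=\omega\}.
\]
For $\theta<1$, let $\Gamma^{S,\theta}$ be the unique maximizer of $c_V-\theta c_S$ on $\cC$. Let $\Gamma^*$ be the unique maximizer of $c_V$ on $\cC$.

\begin{definition}
A nonempty set $S\subseteq V$ is {\bf critical} at $\Gamma$ if $c_S(\Gamma)=0$. A matrix $\Gamma\in\cM$ is {\bf simple of index} $\alpha\in(0,2)$ if
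\begin{enumerate}[(i)]
\item exactly one set $S$ is critical at $\Gamma$;
\item $\Gamma=\Gamma^{S,\theta}$ with $\theta=1-1/\alpha$;
\item $(\Gamma_S^{-1})_{ij}\ne0$ for some distinct $i,j\in S$ with $\Gamma_{ij}\ne\tau$.
\end{enumerate}
\end{definition}

Let $\mathsf S_\alpha$ be the stable law with L\'evy measure $\alpha x^{-\alpha-1}dx$ on $(0,\infty)$. We take it centered if $\alpha>1$, and without drift if $\alpha<1$.

\subsection{Main results}

\begin{theorem}[First-order behaviour]\label{t:first}
\begin{enumerate}[{\normalfont(i)}]
\item If $\cK=\emptyset$, then $\Prob(N=0)\to1$.
\item If $(\kappa,\tau)$ is supercritical, then $\log N/\log n\to\gamma$ in probability.
\item In probability, $N/\E N\to1$ if $\Phi(\Gamma^*)>0$, and $N/\E N\to0$ if $\Phi(\Gamma^*)<0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Limit laws]\label{t:limit}
Let $(\kappa,\tau)$ be supercritical. In each of the following cases, the conclusion holds for some sequence $a_n=n^{\omega+o(1)}$.
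\begin{enumerate}[{\normalfont(i)}]
\item If $\Phi>0$ on $\cM$, then $\Phi(\Gamma^*)>0$ and $(N-\E N)/a_n\Rightarrow Z$.
\item If all elements of $\cM$ are simple of the same index $\alpha$, then $(N-b_n)/a_n\Rightarrow\mathsf S_\alpha$ for suitable constants $b_n$. If $\alpha>1$, then $\Phi(\Gamma^*)>0$ and one can take $b_n=\E N$. If $\alpha<1$, one can take $b_n=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[The two cases are exhaustive]\label{t:generic}
For every connected $H$, and for Lebesgue-almost every $(\kappa,\tau)$ with $\Phi(\Gamma^*)>0$, either case {\normalfont(i)} of Theorem \ref{t:limit} holds, or case {\normalfont(ii)} holds with $\alpha\in(1,2)$.
\end{theorem}

\begin{remark}
When $\Phi(\Gamma^*)<0$, several sets may be critical at the maximizer. In that situation we obtain the order of $N$, but not its limit law. We also make no claim about the limit law on the null set excluded in Theorem \ref{t:generic}.
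\end{remark}

\subsection{Localization}
For a Borel set $Q\subseteq\cE_V$, let $N[Q]$ count the copies whose Gram matrix lies in $Q$. We write $g_A[Q]$, $N_A[Q]$, $M_A[Q]$ and $\Sigma_A[Q]$ for the associated objects. By rotation invariance, $N_A[Q]=0$ if $|A|=1$. The symbol $\max_Q$ denotes the maximum over $\overline Q\cap\cC$, and equals $-\infty$ if this set is empty.

\begin{lemma}\label{l:laplace}
Let $Q$ be relatively compact in $\cE_V$.
\begin{enumerate}[{\normalfont(i)}]
\item For all $A\subseteq V$, we have $M_A[Q]\le n^{\max_Q(c_V-c_A)+o(1)}$ and $\Sigma_A[Q]\le n^{\max_Q(c_V-c_A/2)+o(1)}$. In particular,
\[
\E N[Q]\le n^{\max_Qc_V+o(1)},\qquad \Var N[Q]\le n^{2\max_QF+o(1)}.
\]
\item Let $\Gamma\in\cC$ be an interior point of $Q$, and let $\eta>0$. For large $n$, we have $n^{v-|A|}g_A[Q]\ge n^{c_V(\Gamma)-c_A(\Gamma)-\eta}$ on a set of probability at least $n^{c_A(\Gamma)-|A|-\eta}$. In particular,
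\[
\E N[Q]\ge n^{c_V(\Gamma)-o(1)},\qquad \Sigma[Q]\ge n^{F(\Gamma)-o(1)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:density}, $n^{|A|}\varphi_A=n^{c_A+o(1)}$ uniformly on compact sets. Also, $g_A[Q]$ is the integral of $\varphi_V/\varphi_A$ over a section of $Q\cap\cC_n$. For (i), bound the integrand by its supremum, and note that all limit points of the sets $\overline Q\cap\cC_n$ lie in $\overline Q\cap\cC$. For (ii), restrict the integral to a small cube close to $\Gamma$ whose closure lies in the interior of $Q\cap\cC$. This cube is contained in $\cC_n$ for large $n$.
\end{proof}

For $\eps>0$, let $D_\eps=\{\Gamma\in\cE_V:\Phi(\Gamma)\ge-\eps\}$, which is compact. By \eqref{e:density}, the expected number of $A$-tuples with $c_A<-\eps$ is at most $n^{-\eps+o(1)}$. Hence
\begin{equation}\label{e:visible}
\Prob\bigl(N[D_\eps^c]=0\bigr)\to1 .
\end{equation}

\begin{lemma}\label{l:phases}
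Let $(\kappa,\tau)$ be supercritical.
\begin{enumerate}[{\normalfont(i)}]
\item If $\Phi(\Gamma^*)>0$, then $\gamma=c_V(\Gamma^*)>\omega$. Moreover, $c_V\le\omega$ on $\cC\cap\{\Phi\le0\}$, with strict inequality where $\Phi<0$.
\item If $\Phi(\Gamma^*)\le0$, then $\gamma=\omega$ and $\Phi=0$ on $\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $\cK$ we have $F\le c_V\le c_V(\Gamma^*)$, and the two inequalities are never both equalities. If $\Phi(\Gamma)\le0$, the segment from $\Gamma$ to $\Gamma^*$ contains a point with $\Phi=0$, at which $c_V=F\le\omega$. The function $c_V$ increases strictly along this segment.

(ii) A maximizer of $c_V$ on $\cK$ with $\Phi>0$ would be a local maximizer on $\cC$, and hence equal to $\Gamma^*$. So $\Phi=0$ at the maximizer, and both claims follow.
\end{proof}

\begin{lemma}\label{l:reduce}
Let $(\kappa,\tau)$ be supercritical, and let $U$ be a relatively compact neighbourhood of $\cM$ in $\cE_V$. There are $\eta>0$ and constants $b_n'$ such that
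\[
N-N[U]-b_n'=o_\Prob(n^{\omega-\eta}).
\]
If $\Phi(\Gamma^*)>0$, one can take $b_n'=\E N-\E N[U]$. If $c_V<\omega$ on $\cK\setminus\cM$, one can take $b'_n=0$.
\end{lemma}

\begin{proof}
By compactness, $\max_{D_\eps\setminus U}F<\omega$ for small $\eps$. By \eqref{e:visible} and Lemma \ref{l:laplace}, the first claim holds with $b_n'=\E N[D_\eps\setminus U]$. If $c_V<\omega$ on $\cK\setminus\cM$, then $\max_{D_\eps\setminus U}c_V<\omega$ for small $\eps$, so $b'_n$ is negligible.

If $\Phi(\Gamma^*)>0$, it suffices to show that $\E N[D_\eps^c]\le n^{\omega-\eta}$ for some $\eta>0$. The matrices with $c_V<-1$ contribute at most $n^{-1+o(1)}$. For the others, use Lemmas \ref{l:laplace}(i) and \ref{l:phases}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:first}]
If $\cK=\emptyset$, then $D_\eps\cap\cC_n=\emptyset$ for small $\eps$ and large $n$. So (i) follows from \eqref{e:visible}.

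By \eqref{e:visible} and Markov's inequality, $N\le n^{\max_{D_\eps}c_V+\eps}$ with probability tending to one. This gives the upper bound in (ii). Since $\E N\ge n^{c_V(\Gamma^*)-o(1)}$, it also gives the second part of (iii).

By concavity, the points with $\Phi>0$ are dense in $\cK$. If $Q$ is a small neighbourhood of such a point, then $N[Q]/\E N[Q]\to1$ by Lemma \ref{l:laplace} and Chebyshev's inequality. This gives the lower bound in (ii).

Finally, let $\Phi(\Gamma^*)>0$. Lemmas \ref{l:laplace} and \ref{l:reduce} give $N-\E N=O_\Prob(n^{\omega+\eta})$ for every $\eta>0$. On the other hand, $\E N\ge n^{\gamma-o(1)}$ and $\gamma>\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limit}(i)]
Lemma \ref{l:phases} gives $\Phi(\Gamma^*)>0$. We claim that $c_A>\Phi/2$ on $\cM$ for every nonempty $A$. For $|A|\ge2$ this is because $c_A\ge\Phi>0$. For $|A|=1$ it is because $c_A=1$, while an edge of $H$ shows that $\Phi<2$ on $\cC$.

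Hence $c_V-c_A<\omega$ on $\cM$. Choose a compact neighbourhood $U$ of $\cM$ on which $\Phi>0$ and $c_V-c_A<\omega$ for all nonempty $A$. By Lemma \ref{l:laplace}, $\Sigma[U]=n^{\omega+o(1)}$ and $M[U]\le n^{\omega-\eta}$ for some $\eta>0$. By Proposition \ref{p:clt}, $N[U]$ is asymptotically normal, with standard deviation $a_n=n^{\omega+o(1)}$. Lemma \ref{l:reduce} concludes the proof.
\end{proof}

Theorem \ref{t:limit}(ii) and Theorem \ref{t:generic} are proved in Section 6.

\section{Results in the Remaining Dimensions}

\subsection{The sphere}
Let $e(A)$ be the number of edges of $H$ inside $A$.

\begin{theorem}\label{t:extreme}
Let $N$ count ordinary copies of $H$ in the spherical model with $d\ge2$ and edge density $p=n^{-\beta+o(1)}$, where $\beta>0$. Then $(N-\E N)/\sqrt{\Var N}\Rightarrow Z$ in each of the following cases:
\begin{enumerate}[{\normalfont(i)}]
\item $d/\log n\to0$ and $\beta<v/(v-1)$;
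\item $d/\log n\to\infty$ and $\beta<\min_{e(A)>0}|A|/e(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $r$ be the geodesic connection radius. By the Bishop--Gromov inequality, caps of radius $r/2$ and $vr$ have mass $p\,e^{O(d)}=p\,n^{o(1)}$. All points of a copy lie within distance $vr$ of each other. Conversely, points within distance $r/2$ of one of them form a copy. Therefore, for $A\ne\emptyset$,
\[
M_A\le n^{(1-\beta)(v-|A|)+o(1)},\qquad \Sigma_A^2\ge n^{1+(1-\beta)(2v-|A|-1)-o(1)}.
\]
If $\beta\le1$, taking $|A|=2$ in the second bound gives $M^2/\Sigma^2\le n^{-\beta+o(1)}$. If $\beta>1$, then $M\le n^{o(1)}$, and taking $A=V$ gives $\Sigma^2\ge n^{v-\beta(v-1)-o(1)}$. In both cases Proposition \ref{p:clt} applies.

(ii) Put $\eps_n^2=2\log n/d\to0$ and $y_{ij}=\Gamma_{ij}/\eps_n$. We have $\ell_A=-\eps_n^2\sum_{ij\subseteq A}y_{ij}^2+O(\eps_n^3)$ for bounded $y$, the sum being over pairs. By \eqref{e:density}, the variables $(y_{ij})_{ij\subseteq A}$ have density $n^{-\sum y_{ij}^2+o(1)}$, uniformly on bounded sets. Together with the cap bound $\Prob(y_{12}\ge t)\le n^{-t^2}$, this shows that $\tau_n/\eps_n\to\sqrt\beta$.

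Let $U=\{|y_{ij}|\le K\text{ for all }ij\}$ with $K$ large. Then $\E N[U^c]^2\le v^2n^{2v-K^2}\to0$. Put $\bar c_A=|A|-\beta e(A)$ and $\bar\Phi=\min_{|A|\ge2}\bar c_A\in(0,2)$. The argument of Lemma \ref{l:laplace}, in the variables $y$, gives
\[
M_A[U]\le n^{\bar c_V-\bar c_A+o(1)},\qquad \Sigma[U]\ge n^{\bar c_V-\bar\Phi/2-o(1)}.
\]
Since $\bar c_A>\bar\Phi/2$ for all nonempty $A$, Proposition \ref{p:clt} applies to $N[U]$. Its variance diverges, so $N[U^c]$ is negligible.
\end{proof}

In both cases, if $\beta$ exceeds the stated bound, the same estimates and a first moment bound show that $\Prob(N=0)\to1$.

\subsection{Arbitrary distributions in fixed dimension}
Now fix $d$. Let the $X_i$ have law $\mu_n$ on $\R^d$, and join $i$ and $j$ if $|X_i-X_j|<t_n$. The constants in $\lesssim$ do not depend on $n$.

\begin{theorem}\label{t:free}
Let $N$ count ordinary copies of $H$, and suppose only that
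\[
q:=\sup_x\mu_n(B(x,t_n))\to0 .
\]
Then $(N-\E N)/\sqrt{\Var N}\Rightarrow Z$ if and only if $\E N\to\infty$.
\end{theorem}

The hypothesis holds for every fixed atomless law, as soon as $t_n\to0$.

\begin{proof}
If $\E N$ is bounded along a subsequence, then $N$ is tight and integer-valued along it. This excludes a normal limit.

Suppose that $\E N\to\infty$, and put $\lambda=nq$. Partition $\R^d$ into congruent cubes of diameter $t_n/2$, with masses $q_k$. Covering arguments give
\[
q\lesssim\max_kq_k\le q,\qquad M\lesssim\max(1,\lambda)^{v-1},\qquad \E h\lesssim\sum_kq_k^v .
\]
Also, $g_A\ge q_k^{v-|A|}$ when all arguments lie in the $k$-th cube. Put $K=\sum_k(q_k/q)^{2v-2}$. After passing to subsequences, there are three cases, and in each of them Proposition \ref{p:clt} applies.

If $\lambda$ is bounded, then $M$ is bounded and $\Sigma_V^2\ge\E N\to\infty$.

If $\lambda\to\infty$ and $K\to\infty$, then $\Sigma_{\{1,2\}}^2\ge K\lambda^{2v-2}$, so $M=o(\Sigma)$.

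If $\lambda\to\infty$ and $K$ is bounded, the Cauchy--Schwarz inequality gives
\[
q^{1-v}\,\E h\lesssim\sum_kq_k(q_k/q)^{v-1}\le(qK)^{1/2}\to0 .
\]
So $g_{\{j\}}-\E h\gtrsim q^{v-1}$ on the heaviest cube, for every $j$. The first-order part of \eqref{e:hoeff} then has variance $\gtrsim\lambda^{2v-1}$, and $M=o(\sigma)$.
\end{proof}

\begin{corollary}\label{c:dense}
Let $\mu$ have a bounded, almost everywhere continuous density, and let $N$ count induced copies of a connected graph $H$ that is feasible in the sense of \cite{Pen03}. If $t_n\to0$ and $nt_n^d\to\infty$, then the bound of Proposition \ref{p:clt} is $O(t_n^{d/2})$.
\end{corollary}

\begin{proof}
We have $M\lesssim(nt_n^d)^{v-1}$, and $\E h\gtrsim t_n^{d(v-1)}$ by \cite[Proposition 3.1]{Pen03}. The function $g_{\{1,2\}}$ has integral $\E h$ and is supported on a set of measure $O(t_n^d)$. By Cauchy--Schwarz, $\Sigma\gtrsim(nt_n^d)^{v-1}t_n^{-d/2}$. Hence $M/\sigma\lesssim t_n^{d/2}$. Finally, $n^{-1/2}\lesssim t_n^{d/2}$.
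\end{proof}

For uniform $\mu$, the CLT in \cite[Theorem 6.2]{DP19} requires in addition that $n^{2v-3}t_n^{d(2v-2)}\to0$.

\section{An Application to Complete Bipartite Graphs}

We return to the setting of Section 3 and count ordinary copies of $K_{2,m}$, where $m\ge2$. Put
\[
\rho_0=\sqrt{1-e^{-2/\kappa}},\qquad k(\rho)=1+\kappa\log\Bigl(1-\frac{2\tau^2}{1+\rho}\Bigr)\quad(2\tau^2-1<\rho<1).
\]
The closest pairs of the sample have inner product about $\rho_0$, and a pair with inner product $\rho$ has about $n^{k(\rho)}$ common neighbours on average.

\begin{proposition}\label{p:bip}
Suppose that $\rho_0>2\tau^2-1$, that $k(\rho_0)\ge5\kappa/4$, and that
\[
\alpha:=\frac{\rho_0(1+\rho_0-2\tau^2)}{m\tau^2(1-\rho_0)}<2 .
\]
Then Theorem \ref{t:limit}{\normalfont(ii)} applies with this index $\alpha$ and with $\omega=mk(\rho_0)$.
\end{proposition}

\begin{proof}
Let $S=\{1,2\}$ be the side with two vertices, and call the other vertices leaves. Let $\Gamma\in\cC$ and $\rho=\Gamma_{12}$. The squared distance from a leaf to the span of the two points of $S$ is at most $1-2\tau^2/(1+\rho)$. By \eqref{e:submod}, if $A$ contains $j$ leaves, then
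\begin{equation}\label{e:leaves}
c_V-c_{A\cup S}\le(m-j)k(\rho).
\end{equation}
Equality holds at the matrix $\Gamma(\rho)\in\cC$ in which all edges have entry $\tau$ and all pairs of leaves have entry $2\tau^2/(1+\rho)$.

Put $z=(1-\rho^2)/(1-\rho_0^2)$, so that $c_S=\kappa\log z$, and put $\omega_0=mk(\rho_0)$. The function $k$ is concave, and $mk'(\rho_0)=2\kappa\rho_0/(\alpha(1-\rho_0^2))$. Since $2\rho_0(\rho-\rho_0)\le\rho^2-\rho_0^2$, we get
\begin{equation}\label{e:tangent}
mk(\rho)\le\omega_0+\kappa(1-z)/\alpha .
\end{equation}
With $\theta=1-1/\alpha<1/2$, it follows that
\[
c_V-\theta c_S\le\omega_0+\kappa(\log z+1-z)/\alpha\le\omega_0 .
\]
Thus $\Gamma(\rho_0)=\Gamma^{S,\theta}$. Moreover, on $\cC\cap\{c_S\ge0\}$ we have $c_V-c_S/2\le\omega_0$, with equality only at $\Gamma(\rho_0)$.

Now let $z\ge1$, and let $A\ne S$ with $|A|\ge2$ contain $j$ leaves. By \eqref{e:submod}, $c_{A\cup S}-c_A\le c_S-c_{A\cap S}$. Together with \eqref{e:leaves}, this gives
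\[
c_V-\tfrac12c_A\le c_S+(m-j/2)k(\rho)-\tfrac12c_{A\cap S}.
\]
If $A\supset S$, the right side equals $c_S/2+(m-w)k(\rho)$ with $\frac12\le w\le\frac m2$. Otherwise, since $k(\rho)<1$, it is at most $c_S+(m-w)k(\rho)$ with $1\le w\le\frac{m+1}2$. In both cases $m-w\ge m/4$. By \eqref{e:tangent}, the quantity $(c_V-c_A/2-\omega_0)/\kappa$ is therefore at most
\[
\tfrac12\log z+\tfrac{1-z}8-\tfrac58\qquad\text{or}\qquad\log z+\tfrac{1-z}8-\tfrac54,
\]
respectively. Both expressions are negative for all $z$.

At $\Gamma(\rho_0)$ we have $c_V=\omega_0$, so this shows that $c_A>0$ there for all nonempty $A\ne S$. Decreasing $\rho$ slightly shows that $(\kappa,\tau)$ is supercritical. The bounds above give $\omega=\omega_0$ and $\cM=\{\Gamma(\rho_0)\}$. Finally, $\rho_0\ne\tau$, since otherwise $k(\rho_0)\le1+\kappa\log(1-\rho_0^2)=-1$. So $\Gamma(\rho_0)$ is simple of index $\alpha$.
\end{proof}

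For $\tau^2=1/2$ we have
\[
\alpha=\frac{2\rho_0^2}{m(1-\rho_0)},\qquad e^{k(\rho_0)/\kappa}=\frac{\rho_0}{(1+\rho_0)\sqrt{1-\rho_0^2}} .
\]
The second quantity diverges as $\rho_0\to1$, so every $\alpha\in(0,2)$ is attained for large $m$. For $\kappa=1/2$ we find $k(\rho_0)/\kappa\approx1.30$ and $\alpha\approx213.4/m$, as stated in the introduction.

\section{Proofs}

\begin{proof}[\bf Proof of Proposition \ref{p:clt}]
The constants in $\lesssim$ depend only on $v$. Let $f_s$ be $(n-s)_{v-s}$ times the sum of the functions $g_A$ with $|A|=s$, taken over all orderings of their arguments. Then $f_s\ge0$ is symmetric, and
\[
N-\E N=\sum_{s=1}^v\sum_{|I|=s}(\pi f_s)(X_I),\qquad \sigma^2=\sum_{s=1}^v\binom ns\|\pi f_s\|_2^2 .
\]
Let $P_r$ denote conditional expectation given the first $r$ variables. For $1\le r\le s$,
\begin{equation}\label{e:ext}
\|P_rf_s\|_\infty\lesssim n^{r-s}M .
\end{equation}

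For $1\le r<s$, view $f_s$ as an integral operator from functions of $r$ variables to functions of $s-r$ variables. By the Schur test and \eqref{e:ext}, its norm is at most
\[
\bigl(\|P_rf_s\|_\infty\|P_{s-r}f_s\|_\infty\bigr)^{1/2}\lesssim n^{-s/2}M .
\]
The same bound holds for $\pi f_s$, which is obtained by composing with orthogonal projections on both sides. Applying the operator to the constant function gives $\|\E_jf_s\|_2\lesssim n^{-s/2}M$. Hence
\begin{equation}\label{e:l2}
n^{s/2}\|f_s\|_2\lesssim n^{s/2}\|\pi f_s\|_2+M\lesssim\sigma+M\qquad(s\ge2).
\end{equation}
Since the $g_A$ are nonnegative, this proves $\Sigma\lesssim\sigma+M$.

For the second claim we may assume $M\le\sigma$, since otherwise it follows from Taylor's formula. Put $\psi_s=\binom ns^{1/2}\pi f_s/\sigma$, so that $\sum_s\|\psi_s\|_2^2=1$. The contraction $\psi_s\star_r^l\psi_t$ is obtained by identifying $r$ variables of the two kernels and integrating out $l$ of these. We apply \cite[Theorem 4.2(i)]{DP19} to the test function $\chi(x_1+\dots+x_v)$. It bounds the quantity to be estimated by a constant times
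\[
\bigl(\|\chi''\|_\infty+\|\chi'''\|_\infty\bigr)\Bigl(n^{-1/2}+\max n^{(l-r)/2}\|\psi_s\star_r^l\psi_t\|_2\Bigr),
\]
where the maximum is over $s,t\le v$, $1\le r\le s\wedge t$ and $0\le l\le r$ with $l+r<s+t$.

If $l=r$, then $r<t$, say. The contraction has norm at most $\|\psi_s\|_2$ times the operator norm of $\psi_t$, which is $\lesssim M/\sigma$.

If $u=r-l\ge1$, two applications of Cauchy--Schwarz give
\[
\|\psi_s\star_r^l\psi_t\|_2^2\le\|P_u\psi_s^2\|_2\,\|P_u\psi_t^2\|_2 .
\]
It thus suffices to show that $\|P_u\psi_s^2\|_2^2\lesssim n^uM^2/\sigma^2$. For $s=1$, this follows from $\|\psi_1\|_\infty\lesssim\sqrt nM/\sigma$. For $s\ge2$, expand $\pi f_s$ and use Jensen's inequality, then \eqref{e:ext} and \eqref{e:l2}:
\[
\|P_u(\pi f_s)^2\|_2^2\lesssim\|P_uf_s^2\|_2^2\le\|f_s\|_\infty\|P_uf_s\|_\infty\|f_s\|_2^2\lesssim n^{u-2s}M^2\sigma^2 .
\]
This is the required bound.
\end{proof}

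\begin{proof}[\bf Proof of Lemma \ref{l:cp}]
Put $z_I=e^{\mathrm iu\xi_I}-1$, $\Lambda=\sum_I\E z_I$, and $\Psi(t)=\E\prod_I(1+tz_I)$ for $t\in[0,1]$. Note that $|1+tz_I|\le1$ and $|z_I|\le2\cdot\mathbf 1_{E_I}$. In
\[
\Psi'(t)=\sum_I\E\Bigl[z_I\prod_{J\ne I}(1+tz_J)\Bigr],
\]
delete the factors with $J\cap I\ne\emptyset$, at a total cost of at most $4e_2$. Factorize by independence, and restore all missing factors, at a total cost of at most $4e_1$. Thus $|\Psi'-\Lambda\Psi|\le4(e_1+e_2)$. Since $\Psi(0)=1$ and $\operatorname{Re}\Lambda\le0$, the claim follows by integration.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:limit}(ii)]
The set $\cM$ is finite, because each of its elements is of the form $\Gamma^{S,\theta}$ with $\theta=1-1/\alpha$. Fix a small $\eps>0$. The constants in $O(\eps)$ depend on neither $\eps$ nor $n$, and $n$ is large in terms of $\eps$.

\smallskip
{\it Step 1: Reduction to critical tuples.}
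Let $\Gamma\in\cM$, let $S$ be its critical set, and put $C=\Gamma_S$. Then $c_V(\Gamma)=\omega$. Let $\Delta=\Delta(C)$ be the symmetric matrix with entries $-\zeta(C^{-1})_{ij}$ at the off-diagonal positions where $C_{ij}\ne\tau$, and with zero entries elsewhere. By simplicity, we can choose $\zeta>0$ so that $\partial_\Delta c_S(\Gamma)=-1$.

Extend $\Delta$ by zero to $V\times V$. For small $|t|$ we have $\Gamma+t\Delta\in\cC$, so $\partial_\Delta(c_V-\theta c_S)(\Gamma)=0$. Hence
\begin{equation}\label{e:slopes}
\partial_\Delta c_S(\Gamma)=-1,\qquad\partial_\Delta(c_V-c_S)(\Gamma)=1/\alpha .
\end{equation}
Define a box in $\cE_S$ and a neighbourhood of $\Gamma$ by
\begin{align*}
B(C)&=\{C+t\Delta+y:\ |t|\le\eps,\ y\perp\Delta,\ |y|\le\eps^2\},\\
U_\Gamma&=\{\Gamma':\ \Gamma'_S\in B(C),\ |\Gamma'_{ij}-\Gamma_{ij}|\le\eps^2\text{ for }ij\not\subseteq S\}.
\end{align*}
The sets $U_\Gamma$, $\Gamma\in\cM$, are disjoint. Let $U$ be their union, and put
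\[
G_\Gamma=(n-|S|)_{v-|S|}\,g_S[U_\Gamma],\qquad Y=\sum_{\Gamma\in\cM}\ \sum_{i\in[n]^S_{\ne}}G_\Gamma(X_i).
\]
By \eqref{e:hoeff}, $N[U]-Y$ is the sum of the components $N_A[U_\Gamma]$ with $A\not\subseteq S$. For these sets, $c_A(\Gamma)>0$. By Lemma \ref{l:laplace}, there is $\eta>0$ such that
\begin{equation}\label{e:Y}
\E N[U]=\E Y,\qquad\|N[U]-Y\|_2\le n^{\omega-\eta}.
\end{equation}

Group the terms of $Y$ according to the underlying set of indices: $Y=\sum_{I\subseteq[n]}W(X_I)$. Here $W\ge0$ is a symmetric function of the Gram matrix of $X_I$. The construction of $\Delta(C)$ and $B(C)$ commutes with relabelling. So $W$ is supported on finitely many disjoint boxes $B(C')$, where $C'$ ranges over the relabellings of the matrices $C$. On $B(C')$, it is a sum of relabelled functions $G_\Gamma$ that are all centered at $C'$.

\smallskip
{\it Step 2: The tail of $W$.}
Up to a constant factor, $G_\Gamma(\Gamma'_S)$ is the integral of $\mathbf 1_{\cC_n}\varphi_V/\varphi_S$ over the entries $ij\not\subseteq S$ allowed in $U_\Gamma$. Along a segment $t\mapsto C+t\Delta+y$, the indicator does not depend on $t$. Indeed, the entries with $\Gamma_{ij}=\tau$ do not move, and the other constraints hold throughout $U_\Gamma$.

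Write $\varphi$ for the density \eqref{e:density} on the box under consideration. By \eqref{e:slopes}, on each such segment either $W$ vanishes identically, or
\begin{equation}\label{e:logder}
\partial_t\log W=(1/\alpha+O(\eps))\log n,\qquad\partial_t\log\varphi=-(1+O(\eps))\log n .
\end{equation}
Let $\nu(u)=\sum_I\Prob(W(X_I)>u)$ for $u>0$. Up to constant factors, this is a sum over boxes of integrals of $\binom ns\mathbf 1_{\{W>u\}}\varphi\,dt\,dy$, where $s$ is the order of the box.

On each segment where $W>0$, extend $\log W$ and $\log\varphi$ continuously to all $t\in\R$, with slopes $\alpha^{-1}\log n$ and $-\log n$ outside $[-\eps,\eps]$. Let $\tilde\nu\ge\nu$ be the function obtained from the extended integrals. On one line, let $t(u)$ solve $W=u$. By \eqref{e:logder},
\[
-\frac{d}{d\log u}\log\int_{t(u)}^\infty\varphi\,dt=\frac{\varphi(t(u))}{\int_{t(u)}^\infty\varphi\,dt}\cdot\frac1{\partial_t\log W(t(u))}=\alpha+O(\eps).
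\]
Integrate this in $\log u$, then integrate over $y$ and sum over the boxes. For a constant $K$ independent of $\eps$ and $n$, we get
\begin{equation}\label{e:potter}
x^{-\alpha-K\eps}\,\tilde\nu(u)\le\tilde\nu(xu)\le x^{-\alpha+K\eps}\,\tilde\nu(u)\qquad(x\ge1,\ u>0).
\end{equation}

By \eqref{e:slopes}, we have $W\le n^{\omega-\eps/(2\alpha)}$ at $t=-\eps$, and $n^s\varphi\le n^{-\eps/2}$ at $t=\eps$. Therefore
\begin{equation}\label{e:close}
0\le\tilde\nu(u)-\nu(u)=O(n^{-\eps/2})\quad\text{uniformly for }u\ge n^{\omega-\eps/(2\alpha)} .
\end{equation}
Apply Lemma \ref{l:laplace}(ii) at $\Gamma-t\Delta$ with $t>0$ arbitrarily small. Since $c_S>0$ there, $\nu(n^{\omega-\eta'})\to\infty$ for every $\eta'>0$. On the other hand, $W\le n^{\omega+O(\eps)}$ on the boxes. By \eqref{e:potter} and \eqref{e:close}, the equation $\tilde\nu(a_n)=1$ has a unique solution, and
\begin{equation}\label{e:an}
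n^{\omega-o(1)}\le a_n\le n^{\omega+O(\eps)} .
\end{equation}

\smallskip
{\it Step 3: Overlaps.}
Let $E_I$ be the event that the Gram matrix of $X_I$ lies in one of the boxes. Then $\sum_I\Prob(E_I)\le n^{O(\eps)}$. By exchangeability, $e_1\le n^{O(\eps)-1}$ in Lemma \ref{l:cp}.

Let $I\ne J$ and $A=I\cap J\ne\emptyset$. We may suppose that $A$ is a proper subset of $I$. No proper subset of a critical set is critical. So on $E_I$ the Gram matrix of $X_A$ satisfies $c_A\ge c_0$, where $c_0>0$ does not depend on $\eps$. On $E_J$ we have $c_J=O(\eps)$, which excludes $J=A$.

Given $X_I$, and on $E_I$, the conditional density from \eqref{e:density} shows that the expected number of sets $J$ with $I\cap J=A$ for which $E_J$ occurs is at most $n^{O(\eps)-c_0}$. Hence $e_2\le n^{O(\eps)-c_0}$. For small $\eps$, we conclude that $e_1+e_2\to0$.

\smallskip
{\it Step 4: Conclusion.}
For each fixed small $\eps$, Lemma \ref{l:reduce}, \eqref{e:Y} and \eqref{e:an} give $(N-Y-b'_n)/a_n\to0$ in probability. Let $\eps=\eps_n\to0$ so slowly that this, the conclusion of Step 3 and the estimates of Step 2 remain valid, with $n^{-\eps_n}\to0$. Then $a_n=n^{\omega+o(1)}$.

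Let $\nu_n$ be the measure on $(0,\infty)$ with $\nu_n(x,\infty)=\nu(a_nx)$. By \eqref{e:potter} and \eqref{e:close}, for every $x>0$,
\[
\nu_n(x,\infty)\to x^{-\alpha},\qquad\nu_n(x,\infty)\le\max\bigl(x^{-\alpha-K\eps_n},x^{-\alpha+K\eps_n}\bigr).
\]
By Lemma \ref{l:cp},
\[
\E e^{\mathrm iuY/a_n}=\exp\int(e^{\mathrm iux}-1)\,\nu_n(dx)+o(1).
\]
By dominated convergence for the tails, $\int(e^{\mathrm iux}-1-\mathrm iux\mathbf 1_{\{x\le1\}})\,\nu_n(dx)$ converges to the same integral against $\alpha x^{-\alpha-1}dx$. This proves the stable limit. For $\alpha>1$ the indicator can be dropped, which amounts to centering $Y$ by $\E Y$. For $\alpha<1$ no compensating term is needed.

It remains to identify $b_n$. If $\alpha>1$, then $\theta>0$. For small $t>0$, the matrix $\Gamma-t\Delta$ lies in $\cK$ and has $c_V>\omega$, by \eqref{e:slopes}. So $\gamma>\omega$, and $\Phi(\Gamma^*)>0$ by Lemma \ref{l:phases}. Lemma \ref{l:reduce} and \eqref{e:Y} then allow $b_n=\E N$. If $\alpha<1$, then $\theta<0$. On $\cK$ we have $c_V\le c_V-\theta c_S\le\omega$, with equality in the last step only at $\Gamma$. Lemma \ref{l:reduce} then allows $b_n=0$.
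\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:generic}]
We use the parameter $a=1/\kappa$.

\smallskip
{\it Step 1: Analytic branches.}
Let $S\subseteq V$ with $|S|\ge2$, and let $T$ be a set of pairs of elements of $V$. For $\theta<1$ and $-1/(v-1)<\tau<1$, maximize $\ell_V-\theta\ell_S$ over the nonempty slice
\[
\{\Gamma\in\cE_V:\ \Gamma_{ij}=\tau\text{ for }ij\in T\}.
\]
By the implicit function theorem, the maximizer is real-analytic in $(\theta,\tau)$. Let $\phi_{S,T}(\theta,\tau)$ be the maximum, and let $k_{S,T}(\theta,\tau)$ be the value of $-\ell_S/|S|$ at the maximizer. Then $\partial_\theta\phi_{S,T}=|S|k_{S,T}$.

Differentiating the stationarity equation shows that $\partial_\theta k_{S,T}>0$, unless the gradient of $\ell_S$ along the slice vanishes at the maximizer. In the latter case, that point is the maximizer for all $\theta$, and $k_{S,T}(\cdot,\tau)$ is constant.

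On the open set where $\partial_\theta k_{S,T}>0$, the equation $a=k_{S,T}(\theta,\tau)$ defines an analytic function $\theta_{S,T}(a,\tau)$. Put
\[
R_{S,T}(a,\tau)=\phi_{S,T}(\theta_{S,T},\tau)-\theta_{S,T}|S|a .
\]
Then $\partial_aR_{S,T}=-|S|\theta_{S,T}$. So $R_{S,T}$ is strictly concave in $a$, on an interval that depends on $\tau$.

\smallskip
{\it Step 2: The exceptional set.}
We exclude the points $(a,\tau)$ at which one of the following holds for some $S,T,S',T'$:
\begin{enumerate}[(E1)]
\item $a=k_{S,T}(1/2,\tau)$;
\item $R_{S,T}(a,\tau)=\phi_{S',T'}(1/2,\tau)-|S'|a/2$;
\item $R_{S,T}(a,\tau)=R_{S',T'}(a,\tau)$, but $(|S|,\theta_{S,T})\ne(|S'|,\theta_{S',T'})$.
\end{enumerate}
For each $\tau$, conditions (E1) and (E2) hold for only finitely many $a$.

Suppose that (E3) holds on a set of positive measure. By analyticity, $R_{S,T}=R_{S',T'}$ on a neighbourhood of some point of this set. Differentiating in $a$ gives $|S|\theta_{S,T}=|S'|\theta_{S',T'}$ there, and so $\lambda:=|S|/|S'|\ne1$. Thus
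\begin{equation}\label{e:resonance}
k_{S,T}(\theta,\tau)=k_{S',T'}(\lambda\theta,\tau)
\end{equation}
on an open set. By analytic continuation, this holds for all $\theta<\min(1,1/\lambda)$ and all $\tau$.

We expand \eqref{e:resonance} at $\tau=0$, where the maximizer is the identity matrix. Write the maximizer as $I+L$, and put $(I+L)^{-1}=I-L+P(L)$, where $P(L)=L^2-L^3+\cdots$. For $ij\in T$ we have $L_{ij}=\tau$. For $ij\notin T$, with $\alpha=1/(1-\theta)$, stationarity gives
\[
L_{ij}=P(L)_{ij}\quad(ij\not\subseteq S),\qquad L_{ij}=\alpha P(L)_{ij}+(1-\alpha)P(L_S)_{ij}\quad(ij\subseteq S).
\]
By induction, each Taylor coefficient of $L$ in $\tau$ is a polynomial in $1/(1-\theta)$. The same is then true of $k_{S,T}$.

The corresponding coefficient on the right side of \eqref{e:resonance} is a polynomial in $1/(1-\lambda\theta)$, so it has no pole at $\theta=1$. All the coefficients are therefore constant. Hence $k_{S,T}$ does not depend on $\theta$, which contradicts $\partial_\theta k_{S,T}>0$. So the excluded set is null.

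\smallskip
{\it Step 3: Critical sets.}
Let $(a,\tau)$ be outside the excluded set, with $\Phi(\Gamma^*)>0$. Suppose that case (i) of Theorem \ref{t:limit} fails. Take any $\Gamma\in\cM$ with $\Phi(\Gamma)=0$, and any set $S$ that is critical at $\Gamma$. Then $c_V(\Gamma)=\omega$.

We claim that $c_S\le0$ at $\Gamma'=\Gamma^{S,1/2}$. Otherwise $\Gamma'\ne\Gamma$, and so $c_V(\Gamma')-c_S(\Gamma')/2>\omega$. If $\Gamma'\in\cK$, this contradicts the definition of $\omega$. If $\Gamma'\notin\cK$, it contradicts Lemma \ref{l:phases}(i).

The map $\theta\mapsto\Gamma^{S,\theta}$ is continuous, and $c_S(\Gamma^*)>0$. So there is $\theta\in(0,1/2]$ with $c_S(\Gamma^{S,\theta})=0$. By Lemma \ref{l:phases}(i), the maximum of $c_V-\theta c_S$ on $\cC$ is then at most $\omega$. This value is attained at $\Gamma$, so $\Gamma=\Gamma^{S,\theta}$.

Let $T=\{ij:\Gamma_{ij}=\tau\}$. Near $\Gamma$, the corresponding slice is contained in $\cC$. Hence $\Gamma$ is the maximizer from Step 1, and $a=k_{S,T}(\theta,\tau)$. Since (E1) fails, $\theta<1/2$ and $k_{S,T}(\cdot,\tau)$ is not constant. The latter means that $(\Gamma_S^{-1})_{ij}\ne0$ for some pair $ij\subseteq S$ outside $T$. Moreover,
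\begin{equation}\label{e:omega}
\omega=v+\kappa R_{S,T}(a,\tau).
\end{equation}

\smallskip
{\it Step 4: Conclusion.}
Suppose that some $\Gamma''\in\cM$ has $\Phi(\Gamma'')>0$. Choose $S'$ attaining the minimum in $\Phi(\Gamma'')$, and let $T'=\{ij:\Gamma''_{ij}=\tau\}$. Then $\Gamma''$ is a local maximizer of $c_V-c_{S'}/2$ on $\cC$. So
\[
\omega=v+\kappa\bigl(\phi_{S',T'}(1/2,\tau)-|S'|a/2\bigr).
\]
Together with \eqref{e:omega}, this gives (E2), which is excluded. Hence $\Phi=0$ on $\cM$.

Since (E3) fails, \eqref{e:omega} shows that all critical sets of all elements of $\cM$ have the same cardinality and the same $\theta$. If two distinct sets $S,S'$ were critical at the same $\Gamma\in\cM$, then \eqref{e:submod} would give
\[
0\le c_{S\cup S'}\le c_S+c_{S'}-c_{S\cap S'}\le0 .
\]
So $S\cup S'$ would be a critical set of larger cardinality, which is impossible. Therefore all elements of $\cM$ are simple, with the common index $\alpha=1/(1-\theta)\in(1,2)$.
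\end{proof}

\end{document}
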